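\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lin}{^{\mathrm{lin}}}
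\newcommand{\red}{^{\mathrm{red}}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\uu}{^{\mathrm{u}}}
\newcommand{\scn}{^{\mathrm{sc}}}

\title[Brauer groups via flag varieties]
{The Brauer group of a homogeneous space via flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a homogeneous space of a connected algebraic group $G$ in
characteristic zero, with connected linear stabilizers. Demarche computed the
Brauer classes of $X$ that vanish geometrically on $G$ by means of a three-term
complex of Galois modules. We give a short proof of his theorem. It consists in
dividing $G$ by a Borel subgroup, or by a maximal torus, of the stabilizer. It
needs neither non-abelian $H^2$ nor Sansuc's exact sequence for the Brauer group
of a torsor.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte de la formule de Demarche pour le groupe
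$\Br_a(X,G)$ d'un espace homog\`ene, en passant au quotient de $G$ par un
sous-groupe de Borel ou par un tore maximal du stabilisateur.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The purpose of this note is to derive Demarche's formula \cite{Dem} for the
Brauer group of a homogeneous space from the description of line bundles on a
flag variety.

Throughout, $k$ is a field of characteristic zero, with algebraic closure $\kb$
and absolute Galois group $\Gamma_k$. A bar denotes extension of scalars to $\kb$,
and $\wh{G}$ is the group of characters of $\ov G$. A connected algebraic group $G$
has a largest connected linear subgroup $G\lin$, and $G\ab=G/G\lin$ is an abelian
variety. We write $G\uu$ for the unipotent radical of $G\lin$, $G\red$ for
$G\lin/G\uu$, and $G\scn$ for the simply connected cover of the derived group of
$G\red$. A maximal torus $T_G$ of $G\lin$ is identified with its image in $G\red$,
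and $T_{G\scn}$ is its inverse image in $G\scn$. The centre of $G$ is $Z_G$.

Let $X$ be a left homogeneous space of $G$ over $k$, and let $\ov H$ be the
stabilizer of a point $\ov x\in X(\kb)$. Using the orbit map $\ov G\to\ov X$, put
\[
\Br_1(X,G)=\Ker\bigl(\Br(X)\to\Br(\ov G)\bigr),
\]
and let $\Br_a(X,G)$ be the quotient of this group by the image of $\Br(k)$.
Finally, let $N^3(X)=\Ker\bigl(H^3(k,\Gm)\to H^3(X,\Gm)\bigr)$.

\begin{thm}[Demarche]
Let $G$ be a connected algebraic $k$-group, not necessarily linear, and let $X$ be
a homogeneous space of $G$ such that $\ov H$ is connected and linear. Let $C$ be
either of the following complexes of Galois modules, placed in degrees $0,1,2$.
\begin{itemize}
\item If $\Pic(\ov G)=0$, the complex
\[
\wh{\ov C}_X=\bigl[\wh G\to\wh{Z_{\ov H\red}}\to\wh{Z_{\ov H\scn}}\bigr].
\]
\item If $X$ has a $k$-point, with stabilizer $H$, the complex
\[
\wh C'_X=\bigl[\wh{T_G}\to\Pic(\ov G\ab)\oplus\wh{T_{G\scn}}\oplus\wh{T_H}
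\to\wh{T_{H\scn}}\bigr].
\]
\end{itemize}
Then there is a canonical exact sequence
\[
0\to\Br_a(X,G)\to\HH^2(k,C)\to N^3(X).
\]
In particular $\Br_a(X,G)\cong\HH^2(k,C)$ if $H^3(k,\Gm)=0$ or if
$X(k)\neq\emptyset$, hence always in the second case.
\end{thm}

The last assertion follows from the exact sequence, since both hypotheses give
$N^3(X)=0$. The Galois actions and the differentials are recalled in
\S\ref{linear} and \S\ref{pointed}. The proof also yields the formulas of
\cite{Dem} for the units and the Picard group of $X$ in terms of $C$ (see
Theorem~\ref{torsor}).

The algebraic part of the Brauer group had been computed earlier: by Sansuc
\cite{San} for tori and semisimple groups, and by Borovoi and van Hamel for
connected linear groups \cite{BvH} and their homogeneous spaces \cite{BvH2}.
Harari and Szamuely \cite{HSz} related it to the dual $1$-motive for torsors under
semi-abelian varieties. The group $\Br_a(X,G)$ may also contain transcendental
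classes, which are needed for strong approximation \cite{BD}. Demarche and Harari
\cite[\S3]{DH} later used the same group and complex, for reductive $G$ and $H$, in
their work over global function fields. Bhaumik and Saha \cite{BS} recently computed
$\Br(G/H)$ over $\mathbf C$ for $G$ semisimple and simply connected. The only
earlier proof of the full theorem known to us is that of \cite{Dem}.

Our argument factors the orbit map as
\[
\ov G\longrightarrow\ov Y=\ov G/S\longrightarrow\ov X,
\]
where $S$ is a Borel subgroup of $\ov H$ in the first case and a maximal torus in
the second. In both cases $\ov Y$ has an explicit model over $k$. Since $S$ is
connected and solvable, the first map has a rational section and kills no Brauer
class. The fibre of the second map has only constant units, and its Picard group
is the weight lattice. A truncation argument then shows that $\Br_a(X,G)$ is
computed by the divisor complex of $Y$, followed by the weight lattice. What
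remains is a computation of line bundles. In \S\ref{comparison} we say which ideas
are borrowed and which steps of the original proof disappear.

\section{Preliminaries on Picard groups}

Cohomology is \'etale, $\Br=H^2(-,\Gm)$, Galois modules are discrete, and torsors
are right torsors. We write $\cH^i$ for the cohomology modules of a complex and
$\HH^i(k,-)$ for Galois hypercohomology.

\subsection{Classical facts}

In this subsection and the next, the ground field is $\kb$. If a group $L$ acts on
a variety $U$, then $\Pic_L(U)$ is the group of classes of $L$-linearized line
bundles. An $S$-torsor $V\to U$ and a character $\chi\in\wh S$ define a line bundle
$\cL(\chi)$ on $U$, the quotient of $V\times\mathbf A^1$ by
$(vs,t)\sim(v,\chi(s)t)$. For the torsor $G\to G/S$ this gives an isomorphism
$\wh S\cong\Pic_G(G/S)$, whose inverse records the action of $S$ on the fibre at
the origin.

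Besides the basic structure theory of algebraic groups, we use the following
facts.
\begin{itemize}
\item[(F1)] A torsor under a connected solvable linear group $S$ is
Zariski-locally trivial \cite{Ser}. The quotient of $S$ by a maximal torus is an
affine space.
\item[(F2)] A Zariski-locally trivial fibration in affine spaces over a smooth
variety induces isomorphisms on units and on Picard groups.
\item[(F3)] The Brauer group of a smooth variety injects into that of any dense
open subset \cite[II, \S1]{Gro}.
\item[(F4)] If $B$ is a Borel subgroup of a semisimple simply connected group $H$,
then $\chi\mapsto\cL(\chi)$ is an isomorphism $\wh B\cong\Pic(H/B)$
\cite[Theorem~4]{Pop}.
\item[(F5)] Let a connected linear group $L$ with $\Pic(L)=0$ act on a smooth
connected variety. Then every line bundle has an $L$-linearization, and $\wh L$
acts simply transitively on its linearizations by twisting (\cite[\S2]{KKLV},
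\cite[\S2]{KKV}).
\item[(F6)] Every connected algebraic group satisfies $G=Z_G\cdot G\lin$
\cite[Corollary~1 to Theorem~13 and Corollary~5 to Theorem~16]{Ros}.
\end{itemize}

\subsection{Flag varieties and flag bundles}

Let $H$ be a connected linear group, $B$ a Borel subgroup and $T_H\subset B$ a
maximal torus. Let $S$ be either $B$ or $T_H$, so that $\wh S=\wh{T_H}$, and put
$F=H/S$.

\begin{lem}\label{flag}
\textup{(a)} There is an isomorphism $\Pic(F)\cong\wh{T_{H\scn}}$ that sends
$\cL(\chi)$ to $\chi|_{T_{H\scn}}$ for all $\chi\in\wh{T_H}$.

\textup{(b)} For every smooth connected variety $U$, the projections induce
isomorphisms $\kb[U]^*\cong\kb[U\times F]^*$ and
$\Pic(U)\oplus\Pic(F)\cong\Pic(U\times F)$.
\end{lem}

\begin{proof}
By (F1) and (F2), applied to $U\times H/T_H\to U\times H/B$, we may take $S=B$.
Then $F$ is the flag variety of $H\scn$, and (a) is (F4). Let
$\Omega\cong\mathbf A^n$ be the big cell of $F$, and let $D_i$ be the prime
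divisors in its complement. The units and the line bundles on $U\times\Omega$ come
from $U$. This proves the assertion on units and gives an exact sequence
\[
0\to\textstyle\bigoplus_i\mathbf Z\,[U\times D_i]\to\Pic(U\times F)\to\Pic(U)\to0,
\]
split by pull-back. The case where $U$ is a point identifies the first term with
$\Pic(F)$.
\end{proof}

\begin{rem}\label{rigid}
The map $T_{H\scn}\to T_H$ has finite kernel, so the image of $\wh{T_H}$ has finite
index in the lattice $\wh{T_{H\scn}}$. Hence a homomorphism from $\wh{T_{H\scn}}$
to a torsion-free group is determined by its values on that image. In particular,
the isomorphism in (a) is unique. We shall identify maps and Galois actions in the
same way.
\end{rem}

\begin{lem}\label{bundle}
Let $V\to X$ be an $H$-torsor over a smooth connected variety, and let
$f:Y=V/S\to X$ be the associated bundle with fibre $F$.

\textup{(a)} The map $\Br(Y)\to\Br(V)$ is injective.

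\textup{(b)} We have $f_*\Gm=\Gm$, and $R^1f_*\Gm$ is the constant sheaf $\Pic(F)$.
The natural map $\Pic(Y)\to H^0(X,R^1f_*\Gm)=\Pic(F)$ is restriction to a fibre.
\end{lem}

\begin{proof}
By (F1), $V\to Y$ has a section over a dense open subset, so (a) follows from (F3).

For (b), note first that $H(\kb)$ acts trivially on $\Pic(F)$. Indeed, pull a line
bundle back by the action $H\times F\to F$; by Lemma~\ref{flag}(b), the class of
its restriction to $\{h\}\times F$ does not depend on $h$.

The connected \'etale $X$-varieties $U$ over which $V$ has a section form a basis
of the \'etale topology. A section gives $Y_U\cong U\times F$. By
Lemma~\ref{flag}(b), $Y_U$ and $U$ have the same units, and restriction to any
closed fibre gives one and the same isomorphism $\Pic(Y_U)/\Pic(U)\cong\Pic(F)$.
Another section changes the identification of that fibre with $F$ by an element of
$H(\kb)$. So the isomorphism is independent of the section, and is therefore
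functorial in $U$. Passing to associated sheaves gives (b).
\end{proof}

\subsection{A complex attached to a group action}

We return to the field $k$. For a smooth geometrically integral $k$-variety $Y$,
consider the complex
\[
\UPic(\ov Y)=\bigl[\kb(Y)^*/\kb^*\xrightarrow{\operatorname{div}}\Div(\ov Y)\bigr]
\]
in degrees $0$ and $1$. The construction in the next lemma comes from Borovoi and
van Hamel \cite{BvH2}.

\begin{lem}\label{action}
Let $L$ be a connected linear $k$-group with $\Pic(\ov L)=0$, acting on $Y$. Assume
that every $L$-invariant unit on $\ov Y$ is constant. Then $\UPic(\ov Y)$ is
canonically quasi-isomorphic to
\[
\bigl[\wh L\to\Pic_L(\ov Y)\bigr],
\]
where $\chi$ is sent to the trivial bundle with the action
$l(y,t)=(ly,\chi(l)t)$. The quasi-isomorphisms pass through a two-term complex and
commute with the maps from the terms of degree $1$ to $\Pic(\ov Y)$.
\end{lem}

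\begin{proof}
Put $M=\kb(Y)^*/\kb^*$. Let $E$ be the Galois module of pairs $(D,\lambda)$, where
$D\in\Div(\ov Y)$ and $\lambda$ is a linearization of $\cO(D)$; the group law is
the tensor product. By (F5) we have an exact sequence
\[
0\to\wh L\xrightarrow{i}E\to\Div(\ov Y)\to0.
\]
For $\varphi\in\kb(Y)^*$, let $j(\varphi)$ be the divisor of $\varphi$, with the
linearization for which multiplication by $\varphi$ is an equivariant isomorphism
$\cO(\operatorname{div}\varphi)\to\cO$. Every isomorphism $\cO(D)\to\cO$ is of this
form, and $j(\varphi)=0$ exactly when $\varphi$ is an invariant unit. So the
sequence
\[
0\to M\xrightarrow{j}E\to\Pic_L(\ov Y)\to0
\]
is exact too. The two complexes of the statement are therefore the quotients of
$[\wh L\oplus M\xrightarrow{i+j}E]$ by the acyclic subcomplexes
$[\wh L\to i(\wh L)]$ and $[M\to j(M)]$.
\end{proof}

\section{The algebraic Brauer group of a torsor}

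Let $f:Y\to X$ be a morphism of smooth geometrically integral $k$-varieties. We
assume that over $\kb$ it has the form $V/S\to\ov X$, where $V\to\ov X$ is a torsor
under a connected linear $\kb$-group $\ov H$, and $S$ is a Borel subgroup or a
maximal torus of $\ov H$. None of $V$, $\ov H$, $S$ has to be defined over $k$. Put
\[
\Br_1(X,V)=\Ker\bigl(\Br(X)\to\Br(V)\bigr),\qquad P=H^0(\ov X,R^1f_*\Gm).
\]
Then $P$ is a Galois module. By Lemmas \ref{flag} and \ref{bundle}, its underlying
group is $\Pic(\ov H/S)=\wh{T_{\ov H\scn}}$. The map $\Pic(\ov Y)\to P$ defines a
complex of Galois modules in degrees $0,1,2$:
\[
C_f=\bigl[\kb(Y)^*/\kb^*\to\Div(\ov Y)\to P\bigr].
\]

\begin{theo}\label{torsor}
There are a canonical isomorphism $k[X]^*/k^*\cong\HH^0(k,C_f)$ and a canonical
exact sequence
\[
0\to\Pic(X)\to\HH^1(k,C_f)\to\Br(k)\to\Br_1(X,V)\to\HH^2(k,C_f)\to N^3(X).
\]
\end{theo}

\begin{proof}
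For $U=X$ or $Y$, let $R(U)$ be the direct image on $\operatorname{Spec}k$ of the
Godement resolution of $\Gm$. This is a complex of Galois modules, functorial in
$U$, with
\[
\cH^i(R(U))=H^i(\ov U,\Gm),\qquad\HH^i(k,R(U))=H^i(U,\Gm).
\]
Let $A(U)=R(U)/\kb^*$ be its quotient by the constants in degree $0$. The divisor
sequence $0\to\Gm\to\mathcal K_Y^*\to\mathcal Div_Y\to0$ and Hilbert's Theorem~90
give the usual quasi-isomorphisms of two-term complexes linking $\tau_{\le1}A(Y)$
to $\UPic(\ov Y)$ (see \cite[Corollary~2.5]{BvH}). For a map of complexes $u$ we
write $\Fib(u)=\Cone(u)[-1]$. Sign conventions for cones are fixed once and for
all; they do not affect the complexes up to isomorphism.

Let $\Delta=\Cone(A(X)\to A(Y))$ and let $u:A(Y)\to\Delta$ be the natural map.
There is a canonical quasi-isomorphism $A(X)\to\Fib(u)$ over $A(Y)$. The complex
$\Delta$ is quasi-isomorphic to $\Cone(R(X)\to R(Y))$. Since $f_*\Gm=\Gm$, it
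represents the derived direct image of $\tau_{\ge1}Rf_*\Gm$ on
$\operatorname{Spec}k$. Thus $\cH^i(\Delta)=0$ for $i\le0$, $\cH^1(\Delta)=P$, and
$\cH^1(u)$ is the natural map $\Pic(\ov Y)\to P$. It follows that
$\tau_{\le1}\Delta\to P[-1]$ is a quasi-isomorphism, and that $\Fib(\tau_{\le1}u)$
is canonically quasi-isomorphic to $C_f$.

The quotient of $\Fib(u)$ by its subcomplex $\Fib(\tau_{\le1}u)$ is
\[
Q=\Fib\bigl(A(Y)/\tau_{\le1}A(Y)\to\Delta/\tau_{\le1}\Delta\bigr).
\]
The two complexes on the right have no cohomology in degrees $\le1$. Hence the same
holds for $Q$, and $\cH^2(Q)$ injects into $\cH^2(A(Y))=\Br(\ov Y)$. So
$\HH^i(k,Q)=0$ for $i\le1$, and $\HH^2(k,Q)=\cH^2(Q)^{\Gamma_k}$ injects into
$\Br(\ov Y)$. The exact triangle $C_f\to A(X)\to Q$ now gives
\begin{equation}\label{trunc}
\begin{aligned}
\HH^i(k,C_f)&=\HH^i(k,A(X))\quad\text{for }i=0,1,\\
\HH^2(k,C_f)&=\Ker\bigl(\HH^2(k,A(X))\to\Br(\ov X)\to\Br(\ov Y)\bigr).
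\end{aligned}
\end{equation}

On the other hand, since $H^1(k,\Gm)=0$, the sequence
$0\to\kb^*\to R(X)\to A(X)\to0$ gives $k[X]^*/k^*=\HH^0(k,A(X))$ and an exact
sequence
\[
0\to\Pic(X)\to\HH^1(k,A(X))\to\Br(k)\to\Br(X)\to\HH^2(k,A(X))\to N^3(X).
\]
It stays exact when $\Br(X)$ and $\HH^2(k,A(X))$ are replaced by the kernels of
their compatible maps to $\Br(\ov Y)$. The first kernel is $\Br_1(X,V)$ by
Lemma~\ref{bundle}(a), and the second is $\HH^2(k,C_f)$ by \eqref{trunc}.
\end{proof}

\begin{cor}\label{formula}
If a group $L$ acts on $Y$ as in Lemma~\ref{action}, then Theorem~\ref{torsor}
holds with $C_f$ replaced by
\[
\bigl[\wh L\to\Pic_L(\ov Y)\to P\bigr],
\]
where the second map forgets the linearization and restricts to a fibre of $f$.
No compatibility between the action and $f$ is required.
\end{cor}

\begin{proof}
Append $P$ in degree $2$ to the complex $[\wh L\oplus M\to E]$ of
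Lemma~\ref{action} and to its two quotients, by means of $\Pic(\ov Y)\to P$. The
two quotient maps keep the same acyclic kernels.
\end{proof}

\begin{ex}\label{overk}
Suppose that the group $H$ and the torsor $V\to X$ are defined over $k$, and take
$Y=V/T_H$ for a maximal $k$-torus $T_H$ of $H$. The map
$\wh{T_H}\to\Pic(\ov Y)\to P$ given by $\chi\mapsto\cL(\chi)$ is then Galois
equivariant. By Remark~\ref{rigid}, $P=\wh{T_{H\scn}}$ as a Galois module.
\end{ex}

\section{The Brauer group of homogeneous spaces}

We prove the theorem of the introduction by applying Corollary~\ref{formula} with
$V=\ov G$. In each of the two cases, it suffices to choose $Y$ and $L$ and to
identify the resulting complex with $C$.

\subsection{The quotient of a connected group by a maximal torus}

Let $G$ be a connected $k$-group, $T_G$ a maximal $k$-torus of $G\lin$, and $Z$ the
centre of $G/G\uu$. By (F6), $Z$ maps onto $G\ab$. The kernel $Z\cap G\red$ is
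central in the reductive group $G\red$, so it lies in $T_G$. Thus $Z\cdot T_G$ is
an extension of $G\ab$ by $T_G$; it is the semi-abelian variety denoted
$\mathrm{SA}_G$ in \cite{Dem}. Let
\[
a:\wh{T_G}\to\Pic(\ov G\ab)
\]
be the map $\chi\mapsto\cL(\chi)$ for the torsor $Z\cdot T_G\to G\ab$.

\begin{lem}\label{GT}
Let $W=G/T_G$. Then $\kb[W]^*=\kb^*$, and there is a canonical isomorphism of
Galois modules
\[
\Pic(\ov W)\cong\Pic(\ov G\ab)\oplus\wh{T_{G\scn}},\qquad
\cL(\chi)\mapsto\bigl(a(\chi),\chi|_{T_{G\scn}}\bigr),
\]
whose first summand is embedded by pull-back along $W\to G\ab$. Moreover, if
$\Pic(\ov G)=0$, then $G$ is linear.
\end{lem}

\begin{proof}
By (F1) and (F2), applied to $G/T_G\to G/(G\uu T_G)$ over $\kb$, we may assume
$G\uu=1$ when computing the units and the Picard group of $\ov W$. Since
$Z\cap G\red$ acts trivially on $W$, the rule $(z,gT_G)\mapsto zgT_G$, for
$z\in Z$, defines a $k$-morphism
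\[
G\ab\times G\red/T_G\to W
\]
over $G\ab$. It is bijective on each geometric fibre. As $W$ is smooth and the
characteristic is zero, it is an isomorphism. Lemma~\ref{flag} now gives the units
and the decomposition of $\Pic(\ov W)$, which is Galois equivariant by
Remark~\ref{rigid}. The components of $\cL(\chi)$ are its restrictions to the two
slices $Z\cdot T_G/T_G$ and $G\red/T_G$, and these are as stated.

If $\Pic(\ov G)=0$, every line bundle on $\ov W$ descends from a
$T_G$-linearization of the trivial bundle on $\ov G$. By (F5), it is of the form
$\cL(\chi)$. Hence $\Pic(\ov G\ab)$ is finitely generated. The Picard group of a
non-zero abelian variety over $\kb$ has infinite torsion, so $G\ab=0$.
\end{proof}

\subsection{The case where $\Pic(\ov G)=0$}\label{linear}

Let us recall the definition of $\wh{\ov C}_X$. For $\sigma\in\Gamma_k$, choose
$g_\sigma\in G(\kb)$ with $\sigma(\ov x)=g_\sigma\ov x$. Then
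\[
\theta_\sigma(h)=g_\sigma^{-1}\,\sigma(h)\,g_\sigma
\]
is a $\sigma$-semilinear automorphism of $\ov H$, well defined up to inner
automorphisms. It induces semilinear automorphisms of $\ov H\red$ and $\ov H\scn$.
Their restrictions to the centres do not depend on $g_\sigma$, and $\sigma$ acts on
the characters of these centres by
$\chi\mapsto\sigma\circ\chi\circ\theta_\sigma^{-1}$. Both differentials of
$\wh{\ov C}_X$ are restriction maps; the first makes sense because characters are
trivial on $\ov H\uu$.

\begin{proof}[Proof of the theorem in the first case]
Let $B$ be a Borel subgroup of $\ov H$. In the product of $\ov X$ with the
Grassmannian of $\Lie\ov G$, consider the pairs $(x',\Lie B')$, where $B'$ is a
Borel subgroup of the stabilizer of $x'$. Borel subgroups are conjugate, so these
pairs form a single $\ov G$-orbit, that of $y=(\ov x,\Lie B)$. This orbit is locally
closed and, by its description, Galois stable. It therefore defines a $k$-variety
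$Y$, with an action of $G$ and a projection $f:Y\to X$. In characteristic zero the
stabilizer of $y$ is the normalizer of $B$ in $\ov H$, which equals $B$
\cite[11.16]{Bo}. So over $\kb$ the map $f$ is $\ov G/B\to\ov G/\ov H$.

The group $G$ is linear by Lemma~\ref{GT}, and it acts transitively on $Y$. We may
thus take $L=G$ in Corollary~\ref{formula}. Let $B\scn$ be the Borel subgroup of
$\ov H\scn$ corresponding to $B$. We have $\Pic_G(\ov Y)=\wh B$ and $P=\wh{B\scn}$.
By Lemma~\ref{flag}(a), the complex of the corollary is the top row of the
following commutative diagram of restriction maps:
\[
\begin{array}{ccccc}
\wh G&\longrightarrow&\wh B&\longrightarrow&\wh{B\scn}\\[2pt]
\big\|&&\big\downarrow&&\big\downarrow\\[4pt]
\wh G&\longrightarrow&\wh{Z_{\ov H\red}}&\longrightarrow&\wh{Z_{\ov H\scn}}.
\end{array}
\]
The two vertical arrows are surjective. Their kernels are the root lattices of
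$\ov H\red$ and $\ov H\scn$, and the top row maps the first isomorphically onto the
second. So the diagram is a quasi-isomorphism.

It remains to see that it is Galois equivariant. Choose $g_\sigma$ so that
$\sigma(y)=g_\sigma y$; then $\theta_\sigma$ preserves $B$ and $B\scn$. Let $\cL$
be a linearized bundle on $\ov Y$, with $B$ acting on the fibre $\cL_y$ through
$\chi$. Then $\sigma(B)$ acts on $({}^\sigma\!\cL)_{\sigma(y)}$ through
$\sigma\circ\chi\circ\sigma^{-1}$. Translating by $g_\sigma^{-1}$, we find that $B$
acts on $({}^\sigma\!\cL)_y$ through $\sigma\circ\chi\circ\theta_\sigma^{-1}$. This
formula therefore gives the Galois action on $\wh B=\Pic_G(\ov Y)$. By
Remark~\ref{rigid}, it also gives the action on $\wh{B\scn}=P$. It is the formula
that defines the action on the bottom row, as required.

The construction is canonical: $Y$ involves no choice, and the maps from
$\Pic_G(\ov Y)$ and $P$ to the bottom row do not depend on $B$, because inner
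automorphisms fix the centres.
\end{proof}

\subsection{The case where $X$ has a rational point}\label{pointed}

Write $X=G/H$. Since $H$ is connected and linear, it lies in $G\lin$. To define
$\wh C'_X$, one takes a maximal $k$-torus $T_H$ of a Levi $k$-subgroup of $H$, and a
maximal $k$-torus $T_G$ of $G\red$ containing the image of $T_H$. The Levi subgroup
gives a map $H\red\to G\red$. It lifts to $H\scn\to G\scn$, which yields a map
$T_{H\scn}\to T_{G\scn}$ over $T_H\to T_G$. The differentials of $\wh C'_X$ are
\[
\chi\mapsto\bigl(a(\chi),\chi|_{T_{G\scn}},\chi|_{T_H}\bigr),\qquad
(\ell,\mu,\nu)\mapsto\mu|_{T_{H\scn}}-\nu|_{T_{H\scn}}.
\]
Other sign conventions give isomorphic complexes. In the inverse image of $T_G$ in
$G\lin$, a maximal $k$-torus containing $T_H$ maps isomorphically onto $T_G$. So we
may regard the tori as subgroups $T_H\subset T_G\subset G\lin$.

\begin{proof}[Proof of the theorem in the second case]
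Take $Y=G/T_H$, so that $P=\wh{T_{H\scn}}$ by Example~\ref{overk}. Right
multiplication makes $Y$ a torsor over $W=G/T_G$ under the torus $L=T_G/T_H$; we let
$L$ act on the left by $t\cdot gT_H=gt^{-1}T_H$. By Lemma~\ref{GT}, the invariant
units on $\ov Y$ are constant. By descent, $\Pic_L(\ov Y)=\Pic(\ov W)$, and
$\chi\in\wh L$ is sent to $\cL(\chi)$. So Corollary~\ref{formula} applies, and by
Lemma~\ref{GT} its complex is
\begin{equation}\label{small}
\bigl[\wh L\to\Pic(\ov G\ab)\oplus\wh{T_{G\scn}}\xrightarrow{\ r\ }
\wh{T_{H\scn}}\bigr].
\end{equation}
Here the first map is $\chi\mapsto(a(\chi),\chi|_{T_{G\scn}})$, and $r$ is pull-back
along $H/T_H\to W$.

The map $r$ vanishes on $\Pic(\ov G\ab)$, because $H$ maps trivially to $G\ab$. For
every $\chi\in\wh{T_G}$, it sends $\cL(\chi)$ to $\cL(\chi|_{T_H})$, that is, to
$\chi|_{T_{H\scn}}$. Remark~\ref{rigid}, applied to $G\lin$, then gives
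$r(\ell,\mu)=\mu|_{T_{H\scn}}$ for all $(\ell,\mu)$.

The sequence $0\to\wh L\to\wh{T_G}\to\wh{T_H}\to0$ is exact. Hence \eqref{small} is
a subcomplex of $\wh C'_X$, and the quotient is the acyclic complex
$[\wh{T_H}\xrightarrow{\mathrm{id}}\wh{T_H}\to0]$. The inclusion is the required
quasi-isomorphism. No choice has been made beyond the point and the tori
$T_H\subset T_G$.
\end{proof}

\subsection{Comparison with earlier work}\label{comparison}

Two constructions above are borrowed, and what we need of them has been proved
here. The three-term complex attached to a morphism, ending in a relative Picard
group, is due to Demarche \cite[\S1.1]{Dem}, and Theorem~\ref{torsor} is the
counterpart for flag bundles of his Theorem~2.1. Lemma~\ref{action} is a form of
the equivariant Picard complex of \cite{BvH2}, which is also used in \cite{Dem}; for
a transitive action it is \cite[Theorem~5.8]{BvH2}. Reading the Galois action on the
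characters of a stabilizer from $\Pic_G$ also follows \cite{BvH2}.

Passing to a flag bundle is the classical splitting principle. Its relation with
Brauer classes and characters of the centre is familiar for twisted flag varieties
over a field \cite{MT}. Lemma~\ref{GT} is close to Brion's computation of the
Picard group of a connected group \cite{Bri}, and its decomposition of
$\Pic(\ov W)$ is obtained in \cite[\S4.1]{Dem} by a diagram chase.

The simplification comes from the choice of $Y$. The intermediate variety in
\cite{Dem} is a torsor over $X$ under a form of the adjoint group of $\ov H\red$.
Replacing it by $Y$ removes three parts of the argument.
\begin{itemize}
\item The adjoint torsor is descended to $k$ by means of gluing data, liens and a
neutrality theorem in non-abelian $H^2$. Here $Y$ is a Galois-stable orbit, or a
quotient of $k$-groups.
\item Its relative Picard group and the Brauer classes that it kills are
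determined from Sansuc's exact sequence, in the form given in \cite{BD}. That
sequence has to be matched with the Leray spectral sequence by means of gerbes.
Here both points are settled by Lemma~\ref{bundle}, using a big cell and a rational
section.
\item The passage to $\wh C'_X$ goes through a six-row diagram of complexes and two
splitting lemmas for equivariant Picard groups. Here $Y$ is a torsor under a torus
over $G/T_G$, and we obtain a subcomplex of $\wh C'_X$ directly.
\end{itemize}
In addition, the truncation in Theorem~\ref{torsor} takes the place of the
computation with Cartan--Eilenberg resolutions in \cite[\S2]{Dem}.

\end{document}
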